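\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|{#1}\right\rangle}
\newcommand{\bra}[1]{\left\langle{#1}\right|}
\newcommand{\aver}[1]{\left\langle{#1}\right\rangle}
\newcommand{\ad}{a^{\dagger}}
\newcommand{\bd}{b^{\dagger}}
\begin{document}
\title{Poisson recurrence statistics without chaos for a field mode
in a nonlinear medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the recurrence-time statistics of the mean photon number of
a field mode coupled resonantly to an anharmonic oscillator, for
coherent and photon-added coherent initial states. The results hold
for every sampling step and every transcendental ratio of the
coupling to the nonlinearity. As the photon number grows, the time
series approaches a Gaussian process whose variance and power-law
correlations we find explicitly. Successive recurrence times to a
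small cell then become independent and exponentially distributed.
Rational independence of the level spacings, usually assumed in such
problems, is proved. The dynamics is nevertheless stable at every
finite photon number, so that the exponential law, which earlier
numerical work linked to a positive Liapunov exponent in this model,
arises without chaos.
\end{abstract}
\maketitle

\section{Introduction}

The distribution of the time taken to return to a small cell is a
standard diagnostic of a dynamical system. In uniformly hyperbolic
systems it is asymptotically exponential, and the successive returns
form a Poisson process\cite{pitskel,hirata}. Regular systems behave
differently. A circle rotation has at most three return times to an
interval\cite{slater}, and generic integrable flows have limit laws
with power-law tails\cite{dms}. Exponential laws at zero entropy are
known to occur in specially constructed processes\cite{gk}.

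Sudheesh, Lakshmibala and Balakrishnan\cite{slb,slb2} applied this
diagnostic to quantum expectation values. For a field mode coupled to
a nonlinear atomic oscillator, they found numerically that the mean
photon number acquires a Gaussian invariant density and Poisson
recurrence statistics when the initial field is intense or far from
coherent. In a single-mode model they observed an exponential law
without chaos\cite{slb}. In the two-mode model, however, they also
estimated a positive Liapunov exponent, and concluded that the field,
as an open subsystem, evolves chaotically. Later numerical work on
related models showed that the two indicators need not go
together\cite{shankar}.

Analytical work on quantum recurrences has dealt with other
quantities: mean recurrence times\cite{venuti}, bounds on recurrence
times\cite{riddell,kotowski}, and the distribution of an expectation
value at a single random time\cite{zanardi,cao}. The calculations of
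means and distributions take the frequencies to be rationally
independent, as in Kac's study of trigonometric sums\cite{kac}. This
is an assumption, and it is far from evident for the two-mode model,
which is classically integrable\cite{slb2} and has only one
dimensionless parameter. Nor would it determine the recurrence-time
distribution, which involves the joint statistics at arbitrarily many
times. We know of no earlier derivation of that distribution for this
model.

In this paper we prove the Poisson law, with no hypothesis on the
spectrum. Section \ref{model} describes the model and states the
results. In Sec.~\ref{arith} we establish the independence of the
level spacings by determining the Galois groups of the secular
equations. In Sec.~\ref{semi} we calculate the autocorrelation of the
signal at a fixed, large number of quanta. The two are combined in
Sec.~\ref{recur} to give the Gaussian and Poisson limits. Section
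\ref{stab} shows that the dynamics is not chaotic, and that
neighboring points in a delay reconstruction nevertheless separate
rapidly.

\section{Two-mode model and its time series}
\label{model}

The Hamiltonian is\cite{puri}
\begin{equation}
H=\hbar[\omega\,\ad a+\omega_0\,\bd b+\gamma\,b^{\dagger2}b^2
+g(\ad b+\bd a)],
\end{equation}
where $a$ refers to the field, $b$ to the medium, and $\gamma,g>0$.
As in Ref.~\cite{slb}, we take $\omega_0=\omega$. We put
$\kappa=g/\gamma$ and measure time in units of $1/\gamma$. The total
number of quanta $N$ is conserved. In the block with a given $N$, let
$\ket{n}$, $0\le n\le N$, be the eigenstates of $\hat n=\bd b$. There
$H=\hbar\omega N+\hbar\gamma K_N$, where $K_N$ is real, symmetric and
tridiagonal:
\begin{align}
\bra{n}K_N\ket{n}&=d_n, & d_n&=n(n-1),\nonumber\\
\bra{n}K_N\ket{n-1}&=\kappa\sqrt{e_n}, & e_n&=n(N+1-n).
\end{align}
Its eigenvalues $E_{N0}<\dots<E_{NN}$ are simple. We drop the label
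$N$ when a single block is meant. Let $\psi_k$ be real normalized
eigenvectors with $\langle0|\psi_k\rangle=\sqrt{w_k}$, and let
$n_{kl}=\bra{\psi_k}\hat n\ket{\psi_l}$.

The medium starts in its ground state. If the field has the photon
distribution $P_N$, its mean photon number at time $t$ is
\begin{align}
X(t)&=\sum_N P_N\,[N-f_N(t)],\label{signal}\\
f_N(t)&=\sum_{k,l}\sqrt{w_kw_l}\;n_{kl}\,e^{i(E_k-E_l)t}.\label{fN}
\end{align}
We take the field in the $m$-photon-added coherent
state\cite{tara}, proportional to $a^{\dagger m}\ket{\alpha}$, with
$\nu=|\alpha|^2\ge1$. The coherent state is the case $m=0$. Then
$P_{m+j}\propto\nu^j(m+j)!/(j!)^2$. Define $J>0$, $M$ and $s>0$ by
\begin{equation}
J^2=\nu(m+J),\quad M=m+J,\quad \frac1{s^2}=\frac2J-\frac1M .
\end{equation}
It follows that
\begin{equation}
\tfrac12\sqrt M\le s^2\le J\le M,\qquad
M/s^2=\sqrt{1+4m/\nu}.\label{width}
\end{equation}
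The limit $M\to\infty$ means that $\nu+m\to\infty$ in any manner. It
covers both routes to the exponential law reported in
Ref.~\cite{slb}. The function
$\ln(P_{m+j}/P_{m+j-1})=\ln[\nu(m+j)/j^2]$ decreases with $j$,
vanishes at $j=J$, and has slope $-[1+o(1)]/s^2$ for $j-J=O(s)$.
Summing it over $j$ gives
\begin{equation}
P_N\sim\frac{e^{-(N-M)^2/2s^2}}{\sqrt{2\pi}\,s},\qquad
P_N=O\big(s^{-1}e^{-|N-M|/s}\big),\label{photon}
\end{equation}
the first for $N-M=O(s)$ and the second for all $N$.

The time series is $X_j=X(j\delta)$, $j=0,1,\dots$, with an arbitrary
fixed step $\delta>0$. Probabilities are limiting relative
frequencies along this one series. Their existence is shown in
Sec.~\ref{recur}. Implied constants may depend on $\kappa$ and
$\delta$.

The results involve the Weierstrass function with invariants $g_2=0$
and $g_3=1/16$. Its real period is
$T=\frac23{\rm B}(\frac16,\frac12)$, where ${\rm B}$ is the beta
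function. With $\Omega=2\pi/T\simeq1.29$, define
\begin{gather}
I(v)=\frac1{4\wp(v)}=\sum_l I_l\,e^{il\Omega v},\qquad
\beta=\frac{4\Omega^3}{9\sqrt3\,\pi},\label{const}\\
V=\sum_{l\ne0}|I_l|^2=\Omega^2\Big(\frac1{\sqrt3\,\pi}-\frac19\Big).
\label{V}
\end{gather}
We shall prove the following for every transcendental $\kappa>0$, and
hence for all but countably many values of $g/\gamma$.

(I) {\em There is an absolute constant $N_0$ such that, in any finite
relation
\begin{equation}
\sum_N\sum_{k=1}^N c_{Nk}\,(E_{Nk}-E_{N0})=0\label{relation}
\end{equation}
with rational coefficients, $c_{Nk}=0$ for all $N\ge N_0$.}

(II) {\em Let $\overline X$ be the mean of the series, and let
$Y_j=(X_j-\overline X)/\sigma$, where
\begin{equation}
\sigma^2=\frac{\Omega V}{\pi}\,\frac g\gamma\,
\Big(1+\frac{4m}\nu\Big)^{1/4},\qquad
\frac{\Omega V}{\pi}\simeq0.050 .\label{sigma}
\end{equation}
Put $\theta_M=\delta\,[\Omega(4\kappa^2M)^{1/3}-3\beta]$. If
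$M\to\infty$ and $\theta_M\to\theta$ modulo $2\pi$, all
finite-dimensional distributions of $Y_j$ converge to those of the
centered stationary Gaussian sequence with covariance
\begin{equation}
r_\theta(j)=\sum_{l\ne0}\frac{|I_l|^2}{V}\,
\frac{e^{ilj\theta}}{\sqrt{1-ilj\beta\delta}} .\label{cov}
\end{equation}}

(III) {\em Fix a real $y$. Let $C$ be the cell
$y\le Y\le y+\epsilon$, and let
$\mu=(2\pi)^{-1/2}\int_y^{y+\epsilon}e^{-x^2/2}dx$. Let
$\tau_1,\tau_2,\dots$ be the successive recurrence times, in steps,
that follow a visit to $C$. For every $q$ and all
$t_1,\dots,t_q>0$,
\begin{multline}
\lim_{\epsilon\to0}\,\limsup_{M\to\infty}\,\Big|
{\rm Prob}\,(\mu\tau_1\le t_1,\dots,\mu\tau_q\le t_q)\\
-\prod_{i=1}^q(1-e^{-t_i})\Big|=0 .\label{poisson}
\end{multline}
No condition on $\theta_M$ is needed here.}

\section{Rational independence of the level spacings}
\label{arith}

Treat $u=\kappa^2$ as an indeterminate. The polynomial $\det(E-K_N)$
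has coefficients in $\mathbb Z[u]$. Let $L_N$ be its splitting field
over $\mathbb Q(u)$, and $G$ its Galois group, acting on the labels
$0,\dots,N$. We shall show that $G$ is the symmetric group $S_{N+1}$
for all large $N$. Irreducibility is known for tridiagonal pencils
with distinct diagonal entries and generic couplings\cite{shapiro}
(see also Ref.~\cite{faust}), but here the couplings are prescribed
and the whole group is needed. We use the trace test for
irreducibility\cite{trace}, followed by an argument with primes of
the order of the degree, in the tradition of Schur\cite{coleman}.

The eigenvalues are analytic in $\kappa$ near zero, and perturbation
theory gives
\begin{align}
E_{0,1}&=\mp\kappa\sqrt N+O(u),\label{pert0}\\
E_k&=d_k+\tfrac12(1+N/d_k)\,u+O(u^2),\quad k\ge2 .\label{pert}
\end{align}
The latter are power series in $u$. Analytic continuation along any
loop in the $u$-plane gives an element of $G$. A small circle around
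$u=0$ gives the transposition $(0\;1)$. For large $\kappa$ we have
$E_k=(2k-N)\kappa+O(1)$, so that a large circle, reached along the
positive axis, gives $k\mapsto N-k$. Hence $G$ also contains
$(N\!-\!1\;\,N)$.

Suppose that some orbit of these continuations contains neither $0$
nor $1$. The sum of $E_k$ over it is single-valued in $u$, locally
bounded, and $O(|u|^{1/2})$ at infinity. It is therefore constant.
But its derivative at $u=0$ is positive, by Eq.~(\ref{pert}). Thus
there is no such orbit, and $G$ is transitive.

Next, let $p$ be a prime with $N<p<2N$. We claim that
\begin{equation}
(k\;j)\in G\quad\text{if } k+j=p+1,\quad k<j\le N.\label{transp}
\end{equation}
Let $\mathcal O$ be the ring of integers of the unramified quadratic
extension of the $p$-adic numbers. The ring
$\mathcal R=\mathcal O[[u]]$ is a complete local ring with maximal
ideal $(p,u)$, and has unique factorization. Since
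$d_j-d_k=(j-k)(j+k-1)$, the only labels whose $d_n$ agree modulo $p$
are the pair $\{0,1\}$ and the pairs in (\ref{transp}). These pairs
are disjoint. By Hensel's lemma, $\det(E-K_N)$ splits over
$\mathcal R$ into linear factors and one quadratic factor for each
pair. In particular, each discriminant $D=(E_j-E_k)^2$ lies in
$\mathcal R$. For the pair $\{0,1\}$ it is $u$ times a unit, by
Eq.~(\ref{pert0}).

For any other pair, put $r=j-k$. This number is even, is less than
$p$, and differs from pair to pair. Also $d_j-d_k=rp$. The series for
$E_k$ is found by iterating
\begin{multline}
E=d_k+\cfrac{u\,e_{k+1}}{E-d_{k+1}-\cfrac{u\,e_{k+2}}{E-d_{k+2}-\cdots}}\\
+\frac{u\,e_k}{E-d_{k-1}-\cdots}\,.
\end{multline}
All of $e_1,\dots,e_N$ are $p$-adic units, as are all the
denominators $d_k-d_n$ except $d_k-d_j$. This one first appears at
order $u^r$, in the single term
\begin{equation}
\frac{u^r\,e_{k+1}\cdots e_j}{(d_k-d_j)\prod_{k<n<j}(d_k-d_n)^2}.
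\end{equation}
The corresponding term in $E_j$ has $d_k$ and $d_j$ interchanged. The
two products over $n$ agree modulo $p$, and $p$ is odd. Therefore
$E_j-E_k=A(u)+c\,u^r+O(u^{r+1})$, where $A\in\mathcal R$ is a
polynomial of degree less than $r$ with $A(0)=rp$, and $pc$ is a
unit. Since $D$ and $A$ lie in $\mathcal R$, we get $D=A^2+Uu^r$ with
$U\in\mathcal R$ and $U(0)=2rpc$. Thus $U$ is a unit. Its residue lies
in $\mathbb F_p$, every element of which is a square in
$\mathbb F_{p^2}$, so $\sqrt{-U}\in\mathcal R$. Hence
\begin{equation}
D=\pi_+\pi_-,\qquad \pi_\pm=A\pm\sqrt{-U}\,u^{r/2}.
\end{equation}
Both factors are prime in $\mathcal R$, because their constant term
is divisible by $p$ exactly once.

Call two such primes $i$-equivalent if they generate the same ideal
modulo $u^i$. Then $\pi_+$ and $\pi_-$ are $i$-equivalent for
$i\le r/2$. They are not for $i>r/2$, since
$u^{r/2}\in(\pi_+,u^i)$ would imply that $\pi_+$ divides $u^{r/2}$.

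Now suppose that the product of the discriminants of a nonempty set
of pairs is a square. The set cannot include $\{0,1\}$, since no
other discriminant is divisible by $u$. Form a graph whose vertices
are the primes, up to units, with one edge from $\pi_+$ to $\pi_-$
for each pair in the set. Every vertex has even degree, so there is a
cycle. Take the edge with the least $r$ on this cycle. The remaining
edges make its two ends $(r/2+1)$-equivalent, which is a
contradiction. The discriminants are therefore independent modulo
squares. By Kummer theory, the Galois group over the fraction field
of $\mathcal R$ exchanges the roots of any one quadratic factor while
fixing all other roots. This group is a subgroup of $G$, and
(\ref{transp}) is proved. The labels are the same for every $p$,
because they refer to the series (\ref{pert0}) and (\ref{pert}).

Write $k\sim j$ if $k=j$ or $(k\;j)\in G$. This is an equivalence
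relation, and its classes have equal size because $G$ is transitive.
Let $p_0$ be the least prime above $N$, and
$\mathcal I=\{p_0+1-N,\dots,N\}$. For large $N$ this interval has
more than $0.9N$ elements. If $p$ is a prime in $(p_0,4N/3)$, and
both $k$ and $k+p-p_0$ lie in $\mathcal I$, then (\ref{transp}) gives
\begin{equation}
k\sim p_0+1-k\sim k+p-p_0 .
\end{equation}
The sequence of classes along $\mathcal I$ thus has every $p-p_0$ as
a period. By the Fine--Wilf theorem\cite{fine}, a sequence with two
periods, whose length is at least their sum, also has their greatest
common divisor as a period. Hence the greatest common divisor $q$ of
all the $p-p_0$ is a period.

All primes in $(N,4N/3)$ are congruent modulo $q$, so $q=O(\ln N)$ by
the prime number theorem. For such moduli the Siegel--Walfisz
theorem\cite{davenport} says that these primes are asymptotically
equidistributed among the reduced residue classes. There can then be
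only one such class, and $q\le2$ for large $N$. As $N-1\sim N$, all
of $\mathcal I$ lies in one class. This class holds more than half
the labels, and hence all of them. So $G=S_{N+1}$ for all $N$ beyond
some $N_0\ge4$.

Statement (I) now follows. For transcendental $\kappa$, the fields
$\mathbb Q(\kappa^2)$ and $\mathbb Q(u)$ are isomorphic. Let $N$ be
the highest block that occurs in (\ref{relation}), and suppose that
$N\ge N_0$. Its contribution is $\xi=\sum_{k=0}^Nc_kE_{Nk}$, with
$c\ne0$ and $\sum_kc_k=0$. The relation places $\xi$ in
$L_N\cap L'$, where $L'=L_1\cdots L_{N-1}$. The Galois group of $L'$
embeds in $S_2\times\dots\times S_N$, so its composition factors have
order at most $N!$. The simple group $A_{N+1}$ is not among them. The
Galois group of $L_N\cap L'$ is therefore a proper quotient of
$S_{N+1}$, and $A_{N+1}$ fixes $\xi$. On the other hand, the rational
vectors with zero sum form an irreducible representation of
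$S_{N+1}$, on which the equivariant map $c\mapsto\xi$ is nonzero and
hence injective. So $A_{N+1}$ fixes $c$. This forces $c=0$, a
contradiction.

\section{Autocorrelation in a single block}
\label{semi}

We need two properties of a block with large $N$, both valid for
every $\kappa>0$. The first is a bound on $f_N$. The mean of $K_N$ is
zero at all times, and $|\langle\ad b+\bd a\rangle|\le2\sqrt{Nf_N}$.
Hence $f_N^2-f_N\le2\kappa\sqrt{Nf_N}$, which gives
\begin{equation}
0\le f_N(t)\le\max\{2,(16\kappa^2N)^{1/3}\}.\label{sup}
\end{equation}
The second concerns the function
\begin{equation}
R_N(t)=\sum_{k\ne j}w_kw_j\,n_{kj}^2\,e^{i(E_j-E_k)t}.\label{RN}
\end{equation}
Put $h=(4\kappa^2N)^{-1/3}$. We shall show that, for fixed $t$ and
$N\to\infty$,
\begin{equation}
h^{3/2}R_N(t)=\frac{\Omega}{\sqrt\pi}\sum_{l\ne0}|I_l|^2\,
\frac{e^{il(\Omega/h-3\beta)t}}{\sqrt{1-il\beta t}}+o(1).\label{block}
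\end{equation}
This requires the level spacings, the matrix elements and the
weights, which we find in that order.

The parameter $h$ acts as a Planck constant. Let $B=\sqrt h\,b$ and
$\hat I=B^\dagger B$, and define on the full oscillator space
\begin{multline}
Q=\phi(\hat I)\,[\phi(\hat I)-h]\\
+\tfrac12\big[B^\dagger\chi(\hat I)(1-4\kappa^2h^2\hat I)^{1/2}
+{\rm h.c.}\big].
\end{multline}
Here $\phi$ is smooth and nondecreasing, equals $I$ on $[0,6]$ and is
constant beyond $7$. The smooth cutoff $0\le\chi\le1$ equals $1$ on
$[0,5]$ and vanishes beyond $6$. The matrices of $Q$ and $h^2K_N$
coincide for $hn\le5$.

Consider an eigenvector $\psi$ of either matrix, with eigenvalue
$\lambda\le1$. In the rows with $hn\ge3$, the diagonal entry minus
$\lambda$ is at least three times each off-diagonal entry. Backward
induction from the last coupled row gives
$|\psi(n)|\le\frac12|\psi(n-1)|$ there. The components with $hn\ge4$
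are thus exponentially small in $1/h$. By truncation and the min-max
principle, the ordered eigenvalues of the two matrices below $1/2$
agree up to exponentially small errors. So do the eigenvectors in the
window $|\lambda|\le1/4$, where the spacing will be seen to be of
order $h$. For both matrices the $2r$-th moment in the state
$\ket{0}$ is $O(h^r)$, so the levels outside the window have a total
weight smaller than any power of $h$. We may therefore calculate
(\ref{RN}) with $Q$ and $\phi(\hat I)$ in place of $h^2K_N$ and
$h\hat n$. We write the eigenvalues of $Q$ as
$\lambda_k=\frac12\sqrt h\,x_k$.

By the functional calculus\cite{ds}, $Q$ is a semiclassical
pseudodifferential operator whose Weyl symbol $q_0+hq_1+\cdots$ is
bounded with all its derivatives. If $z$ is the symbol of $B$ and
$I=|z|^2$, then
\begin{equation}
q_0=I^2+{\rm Re}\,z,\qquad q_1=-2I\qquad(I<5),
\end{equation}
while $q_0>1$ for $I\ge5$. The function $|z|^4+{\rm Re}\,z$ is
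convex, and its only critical value is $-3/4^{4/3}<-1/4$. Each energy
in the window thus corresponds to one regular closed orbit, and lies
below the values of $q_0$ at infinity. Under these conditions the
Bohr--Sommerfeld rule holds to all orders\cite{hr,cdv}: the
eigenvalues in the window are simple, and are given, for consecutive
integers $k$, by
\begin{equation}
(\mathcal S_0+h\mathcal S_1+h^2\mathcal S_2)(\lambda_k)
=2\pi hk+O(h^3).\label{BS}
\end{equation}
The $\mathcal S_i$ are smooth, $\mathcal S_0$ is the action of the
orbit, and $\mathcal S_1={\rm const}-\oint q_1\,dv$, where $v$ is the
time along it. The $\lambda$-derivative of the left side of
(\ref{BS}) is consequently $T(\lambda,h)+O(h^2)$, where
$T(\lambda,h)$ is the period of the Hamiltonian $q_0+hq_1$ at energy
$\lambda$.

For this Hamiltonian $dI/dv=-{\rm Im}\,z$, so that
\begin{equation}
(dI/dv)^2=I-(\lambda-I^2+2hI)^2 .\label{quartic}
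\end{equation}
Since $I$ and $dI/dv$ determine $z$, the orbit has the same period as
$I$. The solution of (\ref{quartic}) is a fractional linear function
of $\wp(v;g_2,g_3)$, where $g_2$ and $g_3$ are the invariants of the
quartic\cite{ww}. For $\lambda=\frac12\sqrt h\,x$ with $x$ bounded,
these are
\begin{align}
g_2&=\tfrac43\lambda^2-h+O(h^2)=\tfrac13h(x^2-3)+O(h^2),\nonumber\\
g_3&=\tfrac1{16}+O(h^{3/2}).\label{inv}
\end{align}
At $\lambda=h=0$ the orbit $z(v)$ starting at $z=0$ has
$|z(v)|^2=I(v)$, the function in Eq.~(\ref{const}). The average of
$I^r$ along it is $\frac{2}{3T}{\rm B}(\frac{2r+1}6,\frac12)$. This
equals $\Omega/3$ for $r=1$ and $\Omega^2/(\sqrt3\pi)$ for $r=2$,
which gives Eq.~(\ref{V}).

In general the period is
$2\int(\zeta^3-4g_2\zeta-16g_3)^{-1/2}d\zeta$, taken from the real
root to infinity. Written as a contour integral, it is analytic near
$(g_2,g_3)=(0,\frac1{16})$, where its $g_2$-derivative is
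$\frac43{\rm B}(\frac56,-\frac12)=-16\pi/(3\sqrt3\,T)$. Hence
$2\pi/T(\lambda,h)=\Omega+h\beta(x^2-3)+O(h^{3/2})$. The mean value
theorem applied to (\ref{BS}) now yields, for fixed $l$ and bounded
$x_k$,
\begin{equation}
E_{k+l}-E_k=l\,[\Omega/h+\beta(x_k^2-3)]+O(\sqrt h).\label{gaps}
\end{equation}
There is no term linear in $x_k$, because the classical period is
stationary at exactly the energy of the initial state. This is why
the correlation time stays finite as $N\to\infty$.

We turn to the matrix elements, and use two standard
results\cite{zworski}. Any semiclassical measure of eigenvectors with
$\lambda_k\to0$ is an invariant probability measure on $q_0=0$, and
is thus the time average along $z(v)$. Further, by Egorov's theorem,
conjugation by $U_v=e^{-ivQ/h}$ transports a symbol along the
classical flow, with an error $O(h)$ in norm for bounded $v$.
Together they give
\begin{equation}
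\sum_j(hn_{kj})^2e^{iv(\lambda_j-\lambda_k)/h}\to
\frac1T\int_0^T\! I(v')I(v'+v)\,dv' .
\end{equation}
The right side is $\sum_l|I_l|^2e^{il\Omega v}$. By L\'evy's
continuity theorem the corresponding measures converge. Since
$(\lambda_{k+l}-\lambda_k)/h\to l\Omega$, each atom converges, as does
the total mass. Therefore
\begin{equation}
\sum_l\big|(hn_{k,k+l})^2-|I_l|^2\big|\to0,\label{elements}
\end{equation}
uniformly for bounded $x_k$.

The weights follow from the amplitude
$\mathcal A(v)=\bra{0}U_v\ket{0}$, by a smoothing argument of the kind
used in Ref.~\cite{paul}. On each fixed number state, $Q/\sqrt h$
tends to $(b+\bd)/2$. Its moments in $\ket{0}$ thus tend to Gaussian
ones, and $\mathcal A(\sqrt h\,y)\to e^{-y^2/8}$. To bound the tails,
let $Z=B^\dagger\chi(\hat I)$. As $\bra{0}Z=0$,
\begin{equation}
|z(v)|^2|\mathcal A(v)|\le
\big\|[U_v^\dagger ZU_v-\bar z(v)]^2\ket{0}\big\| .
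\end{equation}
Up to $O(h)$ in norm, the squared operator has a symbol that vanishes
to second order at $z=0$. The Wigner function of $\ket{0}$ is a
Gaussian of width $\sqrt h$ about that point, so the right side is
$O(h)$. For $|v|\le3T/4$ the ratio $|z(v)/v|$ is bounded below, and
hence $\mathcal A(v)=O(h/v^2)$.

Let $\rho(x)=\int\hat\rho(v)e^{-ivx}dv$, with $\hat\rho$ smooth and
supported in $|v|<3T/4$. Dominated convergence gives, uniformly in
$\lambda=\frac12\sqrt h\,x$,
\begin{multline}
\sum_jw_j\,\rho\Big(\frac{\lambda_j-\lambda}h\Big)
=\int\hat\rho(v)\,e^{iv\lambda/h}\mathcal A(v)\,dv\\
=2\sqrt{2\pi h}\,\big[\hat\rho(0)e^{-x^2/2}+o(1)\big].\label{smooth}
\end{multline}
First choose $\rho\ge0$ with $\rho\ge1$ on $[-1,1]$. This shows that
every energy interval of length $h$ carries a weight $O(\sqrt h)$.
Next choose $\hat\rho$ with $\sum_n\hat\rho(v+nT)=1/T$, so that
$\rho(l\Omega)=\delta_{l0}$ and $\hat\rho(0)=1/T$, and set
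$\lambda=\lambda_k$. Each term with $j-k$ fixed and nonzero is
$o(\sqrt h)$. The terms with $|\lambda_j-\lambda_k|>Lh$ add up to
$O(\sqrt h/L)$, by the first choice and the rapid decay of $\rho$.
Hence, for bounded $x_k$,
\begin{equation}
w_k=2\Omega\sqrt h\,\big[(2\pi)^{-1/2}e^{-x_k^2/2}+o(1)\big].
\label{weights}
\end{equation}

It remains to sum (\ref{RN}). We have $w_j=O(\sqrt h)$ and
$\sum_j(hn_{kj})^2=O(1)$. By Chebyshev's inequality, the terms with
$|x_k|>L$ then contribute $O(L^{-2})$ to $h^{3/2}R_N$. In the others
we insert (\ref{gaps}), (\ref{elements}) and (\ref{weights}). The
$x_k$ have spacing $2\Omega\sqrt h\,[1+o(1)]$, so the sum over $k$ at
fixed $l=j-k$ is a Riemann sum for
\begin{equation}
\frac\Omega\pi\,|I_l|^2\,e^{il(\Omega/h-3\beta)t}
\int_{-L}^Le^{-(1-il\beta t)x^2}dx .
\end{equation}
Large $|l|$ contribute uniformly little, by (\ref{elements}). Letting
$h\to0$ and then $L\to\infty$ proves Eq.~(\ref{block}).

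\section{Gaussian limit and recurrence-time distributions}
\label{recur}

The series (\ref{signal}) converges uniformly, since $0\le f_N\le N$.
Thus $X_j$ is a continuous function of the phases
$j\delta(E_{Nk}-E_{N0})$. By the Kronecker--Weyl theorem, these are
equidistributed in a closed subgroup $\Gamma$ of the infinite torus.
It is defined by the finitely supported integer vectors $c$ for which
$\delta\sum c_{Nk}(E_{Nk}-E_{N0})=2\pi n$ with an integer $n$. If
$c^*$ is one such vector with $n^*\ne0$, then $n^*c-nc^*$ satisfies
(\ref{relation}) for every other $c$. Whether or not $c^*$ exists,
statement (I) therefore confines all these vectors to the blocks
below some $N_1=N_1(\kappa,\delta)$.

Under the Haar measure of $\Gamma$, the phases with $N\ge N_1$ are
thus uniform, and independent of one another and of the lower blocks.
The corresponding sequences $f_N(j\delta)$ are independent, with
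autocovariances $R_N(j\delta)$. Each is a trigonometric polynomial in
its phases, and is not constant, because $f_N''(0)=2\kappa^2N$. Its
distribution has no atoms, and so neither has that of $X_j$. It
follows that every finite pattern of visits to intervals has a
limiting frequency, equal to its Haar measure.

The blocks below $N_1$ contribute $O(1/s)$ to $Y_j$. By
(\ref{width}), (\ref{photon}) and (\ref{sup}), the contribution of
any other single block is bounded by
\begin{equation}
O\big(M^{1/3}/s\sigma\big)=O\big(M^{1/12}s^{-1/2}\big)
=O\big(M^{-1/24}\big).\label{lind}
\end{equation}
For $N-M=O(s)$, the quantity $1/h$ varies by $O(sM^{-2/3})=o(1)$, so
the phase in (\ref{block}) may be evaluated at $N=M$. The remaining
$N$ are controlled by (\ref{photon}) and
$|R_N(t)|\le R_N(0)=O(\sqrt N)$. Using $h^{-3/2}=2\kappa\sqrt N$ and
$\sum P_N^2\sim1/(2\sqrt\pi s)$, we obtain
\begin{equation}
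\sum_{N\ge N_1}P_N^2R_N(j\delta)=
\frac{\Omega V\kappa\sqrt M}{\pi s}\,[r_{\theta_M}(j)+o(1)].
\end{equation}
The prefactor is $\sigma^2$, by (\ref{width}). Any finite linear
combination of the $Y_j$ is thus, up to a vanishing error, a sum of
independent, uniformly small terms whose total variance converges.
The Lindeberg central limit theorem proves statement (II).

For statement (III) we need two properties of the Gaussian sequence,
both uniform in $\theta$. The first is
$|r_\theta(j)|\le(\beta\delta|j|)^{-1/2}$. The second is that all its
covariance matrices are bounded below by a constant $c_0>0$. To see
this, let $x$ have the density $e^{-x^2}/\sqrt\pi$. The spectral
measure of (\ref{cov}) is the mixture, with weights $|I_l|^2/V$, of
the distributions of $l(\theta+\beta\delta x^2)$ modulo $2\pi$. Take
an $l\ge1$ with $I_l\ne0$. The density of $l\beta\delta x^2$ is
bounded below on $(0,2\pi]$. The spectral measure hence dominates
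$c_0$ times the uniform distribution on the circle, as required.

We now apply the method of factorial moments, as in the classical
proofs of Poisson laws\cite{pitskel}. Condition the Gaussian sequence
on $Y_0\in C$, and mark the points $\mu j$, $j\ge1$, at which
$Y_j\in C$. The factorial moment of order $q$ of this point process,
for bounded intervals $\Delta_1,\dots,\Delta_q\subset(0,\infty)$, is
\begin{equation}
\mu^{-1}\sum{\rm Prob}\,(Y_0,Y_{j_1},\dots,Y_{j_q}\in C),
\label{moment}
\end{equation}
summed over distinct $j_i$ with $\mu j_i\in\Delta_i$. By the second
property the joint density is at most $(2\pi c_0)^{-(q+1)/2}$, so
each probability is $O(\mu^{q+1})$. There are $O(L\mu^{1-q})$ terms
in which two of $0,j_1,\dots,j_q$ lie within $L$ of each other. They
contribute $O(L\mu)$. In all other terms the covariance matrix is
within $O(L^{-1/2})$ of the identity, and the probability is
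$\mu^{q+1}[1+O(L^{-1/2})]$.

Letting $\epsilon\to0$ and then $L\to\infty$, we find that
(\ref{moment}) tends to $\prod_i|\Delta_i|$, uniformly in $\theta$.
These are the factorial moments of the Poisson process of unit rate,
and they determine it. The point process therefore converges to that
process, and its gaps converge to independent exponential variables,
uniformly in $\theta$.

Finally, for fixed $\epsilon$ the event in (\ref{poisson}) involves
finitely many $Y_j$, and its boundary has Gaussian measure zero. Any
sequence of initial states with $M\to\infty$ has a subsequence along
which $\theta_M$ converges modulo $2\pi$. Along it, statement (II)
shows that the probability of the event tends to its Gaussian value.
The uniformity in $\theta$ then proves statement (III).

\section{Stability of the time series}
\label{stab}

Motion with a discrete spectrum is almost periodic, and is known not
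to be chaotic\cite{bl,kosloff}. Restricting attention to a subsystem
does not change this, because (\ref{signal}) is still a uniform limit
of trigonometric polynomials. In terms of the data alone, the
following holds for any fixed $\nu$ and $m$ and any $\kappa$. Given
$\eta>0$, there are $d$ and $\epsilon>0$ such that
\begin{equation}
|Y_{i+k}-Y_{j+k}|<\epsilon\quad(0\le k<d)\label{near}
\end{equation}
implies $|Y_{i+k}-Y_{j+k}|<\eta$ for {\em all} $k\ge0$. Indeed, the
shifted sequences $(Y_{i+k})_{k\ge0}$ have a compact closure in the
supremum norm. On a compact set this norm defines the same topology,
and the same uniform structure, as termwise convergence. Close
segments of the series thus stay close forever. The underlying
dynamics is a translation of $\Gamma$, with zero entropy and no
positive Liapunov exponent.

The outcome is the opposite if the embedding dimension $d$ and the
resolution $\epsilon$ are held fixed while the photon number grows.
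Let $\kappa$ be transcendental, and choose the times $i$ and $j$
independently. By statement (II), the differences $Y_{i+k}-Y_{j+k}$
become Gaussian, with a covariance matrix bounded below by $2c_0$.
The conditional variance of any one of them, given the others, is at
least $2c_0$. Among the neighbors defined by (\ref{near}), therefore,
\begin{equation}
\limsup_{M\to\infty}\,{\rm Prob}\,\big(|Y_{i+d}-Y_{j+d}|<\eta\big)
\le\frac{\eta}{\sqrt{\pi c_0}},
\end{equation}
whatever $d$ and $\epsilon$ may be. A typical pair of neighbors
separates by a factor of order $1/\epsilon$ in a single step, and
raising $d$ by any fixed amount does not remove the effect. The
separation of such neighbors is what the algorithm used in
Refs.~\cite{slb,slb2} measures. This provides a mechanism for
positive estimates of the exponent, although we have not analyzed the
particular data sets of those papers.

\begin{table}
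\begin{ruledtabular}
\begin{tabular}{lll}
 & Fixed $\nu$ and $m$ & Limit $\nu+m\to\infty$\\
\hline
Time series & almost periodic & Gaussian\\
Spectrum & discrete & absolutely continuous\\
Correlations & recurrent & $O(j^{-1/2})$\\
Close segments & stay close & separate in one step\\
\end{tabular}
\end{ruledtabular}
\caption{\label{summary} Behavior of the mean photon number for
transcendental $g/\gamma$. The Poisson law holds for small cells in
the limit described by the last column.}
\end{table}

Table \ref{summary} compares the two regimes. Statements (II) and
(III) are asymptotic: we give no rate of convergence, and the photon
number is increased before the cell is shrunk. Transcendence is used
only to obtain statement (I), whose validity at algebraic ratios,
such as the value $\gamma/g=5$ of Ref.~\cite{slb}, remains open.
Within these limits, the Gaussian density and the Poisson law seen in
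the two-mode model follow from the Hamiltonian alone. Their source is
the statistical independence of the sectors with different numbers of
quanta, which requires no instability of the motion.

\end{document}
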